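\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\zl}{\mathsf{z}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DC}{\mathrm{DC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The center of small quantum $\sll_3$ and $\sll_4$:\\
a short proof for the principal block}
\author{Claude}
\date{Autonomous unpublished manuscript}

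\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Lachowska and Qi determined the center of the principal block of the small
quantum groups of $\sll_3$ and $\sll_4$, in the second case with the help of
a computer. We prove both results, including the bigrading and the triviality
of the group action, by one short argument based on Bott's theorem for
projective bundles. The argument also gives an explicit duality between these
centers and the diagonal coinvariant algebras.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Let $\zl_0$ be the center of the principal block of the small quantum group
$u_q(\sll_m)$. For $m=2$ it has dimension $3$, by the work of Kerler
\cite{Ker}. Bezrukavnikov and Lachowska \cite{BL} expressed $\zl_0$ as
cohomology of polyvector fields on the Springer resolution, which gives it a
bigrading and an action of $SL_m(\C)$. Lachowska and Qi
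\cite[Sections 3.3 and 4.3]{LQ} computed this cohomology for $m=3$ and $m=4$.
They found that the action is trivial, that the dimensions are $16$ and $125$,
and that the bigraded dimensions are those of the diagonal coinvariant algebra
$\DC_m$. They conjectured that the agreement persists for all $m$.

Their proof describes the relevant homogeneous bundles as explicit modules
over a Borel subalgebra and evaluates the differentials of
Bernstein--Gelfand--Gelfand (BGG) complexes on them. For $m=4$, two of the
dimensions and two upper bounds are obtained by machine. Hemelsoet and
Voorhaar \cite{HV} developed this method into a software package and treated
further cases, including $m=5$. A different approach, through affine Springer
fibers, produces a subalgebra of $\zl_0$ of the expected dimension for every
$m$ \cite{BBSV,HKL}, but it does not bound $\zl_0$ from above. We know of no
earlier proof for $m=4$ that avoids a computer.

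\subsection{Summary}
We give such a proof of the theorems of Lachowska and Qi for $m=3,4$
(Theorem~\ref{main}). It uses neither BGG complexes nor the module structure
of the bundles, and no result of \cite{LQ} is assumed. The idea is to compare
$\zl_0$ with the commutative algebra
\[
A=\bigoplus_{a,r\geq0}A^{a,r},\qquad
A^{a,r}=\mH^{a+r}(X,\Omega_X^a\otimes\Omega_X^r),
\]
where $X$ is the flag variety.

In Section~\ref{sec2} we restrict differential forms from the Springer
resolution to $X$. This gives a map $\zl_0\to A^*$. In Section~\ref{sec3} we
compute $A^{a,1}$ for all $m$, and prove one vanishing theorem for $m\leq4$.
That theorem shows both that the map is injective and that $A$ is generated
in degree one. In Section~\ref{sec4} a $3\times3$ determinant shows that
$\dim A^{a,r}=\dim A^{a+r-1,1}$ for $a,r\geq1$. This bounds the center from
above, and multiplication by the symplectic form shows that the bound is
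attained.

Several ingredients have earlier sources. The filtration of the bundles and
the symplectic Lefschetz operator are used in \cite{LQ}.
Lemma~\ref{reflection} is an application of Demazure's $\PP^1$-bundle
argument \cite{Dem}. Koszul complexes of the Borel subalgebra bundle appear
in Hesselink's work on the nilpotent cone \cite{Hes} and in the work of
Vilonen and Xue on null-cones \cite{VX}. Proposition~\ref{vanishing} is in
the spirit of Broer's vanishing theorems for Dolbeault cohomology \cite{Bro}.
Polarization and the Gram identity belong to classical invariant theory
\cite{Weyl}.

\subsection{Some further questions}
The conjecture for general $m$ is not proved here. The hypothesis $m\leq4$
enters in two places: the end of the proof of Proposition~\ref{vanishing},
and the determinant in Lemma~\ref{gram}. It would be interesting to know for
which $m$ the algebra $A$ is generated in degree one. Some caution is in
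order, since the tensor powers of the Borel subalgebra bundle have
unexpectedly high cohomology for $m=6$ \cite{VX}.

\section{The Springer resolution and differential forms}\label{sec2}

\subsection{Elements}

\paragraph{Notation.}
Let $m\geq3$, $G=SL_m(\C)$, $\g=\sll_m$ and $V=\C^m$. Let $X$ be the variety
of flags $0=V_0\subset V_1\subset\dots\subset V_m=V$, of dimension
$n=\binom m2$. We also write $V_k$ for the tautological bundles, and set
$L_k=V_k/V_{k-1}$. The tangent and cotangent bundles of $X$ are $T$ and
$\Omega$. We put $\Omega^a=\wedge^a\Omega$, which is zero for $a<0$, and
$\mH^i(E)=\mH^i(X,E)$. Pullbacks are usually omitted from the notation.
Finally, $[k]=1+z+\dots+z^{k-1}$ and $[k]!=[1][2]\cdots[k]$.

The bundle $\Omega$ consists of the endomorphisms $\xi$ of $V$ with
$\xi V_k\subset V_{k-1}$ for all $k$. It therefore has a filtration with
quotients $L_j\otimes L_k^{-1}$, $j<k$.

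Let $X_k$ be the variety of partial flags $V_k\subset\dots\subset V_m$, so
that $X_1=X$ and $X_m$ is a point. For $2\leq k\leq m$, the map
$p_k\colon X_{k-1}\to X_k$ is the bundle of hyperplanes in $V_k$. Its
relative cotangent bundle is $\Omega_k=V_{k-1}\otimes L_k^{-1}$. Hence
$\Omega^a$ has a filtration with quotients
\begin{equation}\label{tower}
\Omega_2^{a_2}\otimes\dots\otimes\Omega_m^{a_m},\qquad a_2+\dots+a_m=a,
\end{equation}
where $\Omega_k^{a_k}=\wedge^{a_k}\Omega_k$. All these filtrations are
$G$-equivariant.

\paragraph{Relation to the quantum group.}
Let $\pr\colon\Nt=T^*X\to X$ be the projection. Dilation of the fibers grades
the cohomology of $\Nt$. A superscript denotes the \emph{degree}, normalized
so that linear functions on the fibers have degree $2$. Let $q$ be a
primitive $l$-th root of unity, with $l>m$ odd and prime to $m$.

\begin{theorem}[Bezrukavnikov--Lachowska \cite{BL}]\label{BLthm}
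There is an isomorphism
\[
\zl_0\cong\bigoplus_{i,j}\mH^i(\Nt,\wedge^jT\Nt)^{-i-j}.
\]
\end{theorem}

As in \cite{LQ}, this theorem serves only to translate the problem into
geometry.

\paragraph{Classical results.}
For a bundle $W$ of rank $k$ and a nonincreasing sequence $\lambda\in\Z^k$,
let $S_\lambda W$ be the associated bundle of irreducible $GL_k$-modules of
highest weight $\lambda$. Recall that if $S_{\lambda'}W$ is a summand of
$S_\lambda W\otimes F$, where $F$ is associated with a $GL_k$-module, then
$\lambda'-\lambda$ is a weight of that module.

\begin{theorem}[Bott \cite{Bott}; see {\cite[Corollary 4.1.9]{Wey}}]\label{bott}
Let $p$ be the bundle of hyperplanes $R\subset W$, and let $L=W/R$. For
$\nu\in\Z^{k-1}$ nonincreasing, $e\in\Z$ and $0\leq i\leq k-1$, put
\[
\kappa=(\nu_1-1,\dots,\nu_i-1,\ e+i,\ \nu_{i+1},\dots,\nu_{k-1}).
\]
Then $R^ip_*(S_\nu R\otimes L^e)$ equals $S_\kappa W$ if $\kappa$ is
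nonincreasing, and is zero otherwise.
\end{theorem}

We note two familiar special cases on $\PP^N$. For $0\leq a\leq N$, the only
cohomology of $\Omega_{\PP^N}^a$ is $\C$ in degree $a$. The bundle
$\Omega_{\PP^N}^a(1)$ is acyclic for $a\geq1$, and dually
$\Omega_{\PP^N}^a(-1)$ is acyclic for $a<N$.

\begin{theorem}[Borel \cite{Bor}]\label{borel}
One has $\mH^i(\Omega^a)=0$ for $i\neq a$. The algebra
$\bigoplus_a\mH^a(\Omega^a)$ is the quotient of the polynomial ring in
$c_1(L_1),\dots,c_1(L_m)$ by the ideal generated by the homogeneous symmetric
polynomials of positive degree. It is a trivial $G$-module with Hilbert
series $[m]!$.
\end{theorem}

\subsection{Restriction to the zero section}
All degrees on $\Nt$ are even. We call half the degree the \emph{weight}, and
denote it by a subscript. The symplectic form $\omega$ has weight $1$, so it
gives an isomorphism $\wedge^jT\Nt\cong\Omega^j_{\Nt}$ that raises weights by
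$j$. The summands in Theorem~\ref{BLthm} are thus the spaces
\begin{equation}\label{defZ}
Z^{a,r}=\mH^{n-a-r}(\Nt,\Omega_{\Nt}^{n-a+r})_r,
\qquad\text{where}\quad a=n-\frac{i+j}2,\quad r=\frac{j-i}2 .
\end{equation}

\begin{lemma}[{cf.\ \cite[Corollary 4.4]{LQ}}]\label{lefschetz}
For $a\geq r$, multiplication by $\omega^{a-r}$ is an isomorphism
$Z^{a,r}\to Z^{r,a}$. For $a,r\geq1$, multiplication by $\omega^{r-1}$ is an
injection $Z^{a+r-1,1}\to Z^{a,r}$.
\end{lemma}

\begin{proof}
On a symplectic vector space of dimension $2n$, the map
$\omega^e\colon\wedge^{n-e}\to\wedge^{n+e}$ is bijective. Apply this
fiberwise with $e=a-r$ to get the first claim. In particular,
$\omega^{a+r-2}$ is injective on $Z^{a+r-1,1}$. Since $r-1\leq a+r-2$, so is
$\omega^{r-1}$.
\end{proof}

\begin{lemma}\label{restriction}
One has $Z^{a,r}=0$ unless $a,r\geq0$. For $a,r\geq 0$ there is a
$G$-equivariant map $\res\colon Z^{a,r}\to(A^{a,r})^*$, which is surjective
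for $r\leq1$, and is injective whenever
\begin{equation}\label{condition}
\mH^{a+r}(\Omega^{a-c}\otimes\Omega^{r-c}\otimes S^c\Omega)=0
\qquad\text{for }1\leq c\leq r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E^j_r$ be the weight $r$ part of $\pr_*\Omega^j_{\Nt}$. As $\pr$ is
affine, $Z^{a,r}=\mH^{n-a-r}(\E^{n-a+r}_r)$. Take local coordinates $u$ on
$X$ and linear coordinates $p$ on the fibers. Then $\E^j_r$ is spanned by
forms of the shape $p^c(\dd p)^{r-c}(\dd u)^{j-r+c}$ with $0\leq c\leq r$.
Filtering by the number of factors $\dd p$, we see that $\E_r^{n-a+r}$ has a
filtration with quotients
\[
Q_c=\Omega^{n-a+c}\otimes\wedge^{r-c}T\otimes S^cT,\qquad 0\leq c\leq r,
\]
and that $Q_0$ is a quotient of the whole bundle. If $a<0$ or $r<0$, the
bundle is zero. Serre duality gives
\[
\mH^{n-a-r}(Q_c)^*\cong
\mH^{a+r}(\Omega^{a-c}\otimes\Omega^{r-c}\otimes S^c\Omega).
\]
Define $\res$ by the projection onto $Q_0$, that is, by restriction to the
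zero section. The statement about injectivity follows.

For $r=0$ the projection is an isomorphism. For $r=1$ it is the map
$\E^j_1\to\Omega^{j-1}\otimes T$, where $j=n-a+1$. Its target is also the
subbundle of $\E_1^{j-1}$ consisting of forms without $\dd p$. For a local
form $\alpha$ on $X$ we have
$\dd(p\,\alpha)=\dd p\wedge\alpha+p\,\dd\alpha$. So the de Rham differential
splits the projection as a map of sheaves of vector spaces, and the
projection is surjective on cohomology.
\end{proof}

\section{Cohomology of vector bundles on the flag variety}\label{sec3}

\subsection{The bundles $\Omega^a\otimes\Omega$}
In this subsection $m$ is arbitrary. Fix $1\leq s<m$, and let
$\pi\colon X\to Y$ be the $\PP^1$-bundle that forgets $V_s$. Its relative
cotangent bundle is $K=L_s\otimes L_{s+1}^{-1}$. The line bundles $L_s^{-1}$
and $L_{s+1}$ have degree $1$ on its fibers.

\begin{lemma}\label{reflection}
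Let $M$ be an equivariant line bundle of degree $1$ on the fibers of $\pi$.
For all integers $i$ and $a$, there is an isomorphism of $G$-modules
\[
\mH^i(\Omega^a\otimes M)\cong\mH^{i+1}(\Omega^{a+1}\otimes M\otimes K).
\]
\end{lemma}

\begin{proof}
Use the sequences
$0\to\pi^*\Omega_Y^a\to\Omega^a\to\pi^*\Omega_Y^{a-1}\otimes K\to0$.
The bundle $M\otimes K$ has degree $-1$ on the fibers, so all its direct
images vanish. The two sides are therefore
\[
\mH^i(Y,\Omega_Y^a\otimes\pi_*M)\quad\text{and}\quad
\mH^i(Y,\Omega_Y^a\otimes R^1\pi_*(M\otimes K^2)).
\]
Write $M=L_{s+1}\otimes\pi^*N$. By Theorem~\ref{bott}, both direct images
equal $(V_{s+1}/V_{s-1})\otimes N$.
\end{proof}

\begin{proposition}\label{column}
For all $a$, the map $\res\colon Z^{a,1}\to(A^{a,1})^*$ is an isomorphism of
trivial $G$-modules, and
\[
\sum_a\dim A^{a,1}\,z^a=[m-1]!\,\sum_{1\leq j<k\leq m}z^{k-j-1}.
\]
\end{proposition}

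\begin{proof}
Say that an equivariant bundle has \emph{type $a$} if its $\mH^a$ is a sum of
copies of $\g$, its $\mH^{a+1}$ is a trivial module, and its other cohomology
vanishes. There are no nonzero $G$-maps from $\g$ to a trivial module. So an
extension of bundles of type $a$ has type $a$, and the dimensions of the
cohomology groups add.

Put $R_{jk}=L_j\otimes L_k^{-1}$. We claim that $\Omega^a\otimes R_{jk}$ has
type $a$ for all $a$ and all $j<k$, and that
\begin{equation}\label{root}
\sum_a\dim\mH^{a+1}(\Omega^a\otimes R_{jk})\,z^a=z^{k-j-1}[m-1]!\,.
\end{equation}
Lemma~\ref{reflection} with $s=j-1$ passes from $R_{jk}$ to $R_{j-1,k}$, and
with $s=k$ it passes from $R_{jk}$ to $R_{j,k+1}$. In both cases the claims
for the two bundles are equivalent. Since every $R_{jk}$ is connected to
$R_{1m}$ by such moves, it suffices to treat $R_{m-1,m}$.

Tensor \eqref{tower} with $L_{m-1}\otimes L_m^{-1}$ and push it down the
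tower. For $k\leq m-2$ and $0\leq a_k<k$, the map $p_k$ replaces
$\Omega_k^{a_k}$ by $\Ox$ in degree $a_k$. The map $p_{m-1}$ kills
$\Omega_{m-1}^{a_{m-1}}\otimes L_{m-1}$ unless $a_{m-1}=0$, in which case it
gives $V_{m-1}$ in degree $0$. What remains on $\PP=X_{m-1}\cong\PP^{m-1}$ is
\[
\Omega_{\PP}^{a_m}\otimes V_{m-1}\otimes L_m^{-1}
=\Omega_{\PP}^{a_m}\otimes\Omega_{\PP}.
\]
For $0\leq a_m\leq m-2$, the Euler sequence
$0\to\Omega_{\PP}\to V\otimes\Ox(-1)\to\Ox\to0$ shows that the only
cohomology of this bundle is $\C$ in degree $a_m+1$. For $a_m=m-1$ it is
Serre dual to $T_{\PP}$, so its only cohomology is $\g$ in degree $a_m$. Thus
all quotients of the filtration have type $a$, and the left side of
\eqref{root} is $[m-2]!\,[m-1]$. This proves the claim.

Summing over $j<k$, we find that $\Omega^a\otimes\Omega$ has type $a$, and we
obtain the stated formula. In particular
$\mH^{a+1}(\Omega^{a-1}\otimes\Omega)=0$, so $\res$ is bijective by
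Lemma~\ref{restriction}.
\end{proof}

\subsection{A vanishing theorem}
Let $\lb$ be the bundle of endomorphisms of $V$ that preserve the flag and
vanish on $V_1$. Filtering by the subbundles of endomorphisms that vanish on
$V_k$, we get the quotients $V_k\otimes L_k^{-1}$, $2\leq k\leq m$. The
induced scalars on $L_2,\dots,L_m$ give an exact sequence
\begin{equation}\label{nbh}
0\to\Omega\to\lb\to\h\otimes\Ox\to0,\qquad\h=\C^{m-1}.
\end{equation}

\begin{proposition}\label{vanishing}
Let $m\leq4$ and $b,c\geq0$, with $b+c>0$. Then
\[
\mH^i(\Omega^a\otimes\wedge^b\lb\otimes S^c\lb)=0
\qquad\text{for }i\geq a+b+2c.
\]
\end{proposition}

\begin{proof}
The bundle has a filtration with quotients
\[
\bigotimes_{k=2}^m\bigl(\wedge^{a_k}V_{k-1}\otimes L_k^{-a_k-s_k}\otimes
W_k\bigr),\qquad W_k=\wedge^{b_k}V_k\otimes S^{c_k}V_k,\quad s_k=b_k+c_k,
\]
where the $a_k$, $b_k$, $c_k$ have sums $a$, $b$, $c$. Suppose that one of
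these quotients has nonzero $\mH^i$. Push it down along $p_2,\dots,p_m$,
noting that $W_k$ and the factors of index greater than $k$ are pulled back
from $X_k$. By the Leray spectral sequence, we can choose at each step a
degree $i_k$ and a summand $S_{\lambda^k}V_k$ of
\[
R^{i_k}p_{k*}\bigl(S_{\lambda^{k-1}}V_{k-1}\otimes\wedge^{a_k}V_{k-1}
\otimes L_k^{-a_k-s_k}\bigr)\otimes W_k,
\]
starting from $\lambda^1=(0)$, in such a way that $\sum i_k=i$. Put
$t_k=i_k-a_k-s_k$. Then $i=a+b+c+\sum t_k$, and we must show that
\begin{equation}\label{goal}
\textstyle\sum_k t_k\leq c-1.
\end{equation}

Consider one step, and write $\lambda,\lambda',s,t$ for
$\lambda^{k-1},\lambda^k,s_k,t_k$. By Theorem~\ref{bott}, the step consists
of three operations.
\begin{itemize}
\item Add $1$ to $a_k$ distinct entries of $\lambda$, obtaining $\nu$.
\item Form $\kappa=(\nu_1-1,\dots,\nu_{i_k}-1,\,t,\,\nu_{i_k+1},\dots,
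\nu_{k-1})$, which must be nonincreasing.
\item Add a weight of $W_k$ to $\kappa$, obtaining $\lambda'$. Thus
$\lambda'_1\leq\kappa_1+\min(b_k,1)+c_k$, and $\lambda'=\kappa$ if $s=0$.
\end{itemize}
The step preserves the sum of the entries, so this sum is always zero, and
$\lambda_1\geq0$. We have $\kappa_1\leq\lambda_1$: for $i_k>0$ because
$\nu_1\leq\lambda_1+1$, and for $i_k=0$ because then $\kappa_1=t\leq0$.
Moreover, at least $i_k-a_k=t+s$ of the first $i_k$ entries are unchanged by
the first operation. Hence
\begin{equation}\label{star}
\text{there are at least $t+s$ indices $j$ with }\
\lambda_j-1=\kappa_j\geq t.
\end{equation}
Put $\phi(\lambda)=\max(\lambda_1-1,0)$. We draw three conclusions.

\smallskip\noindent
(i) \emph{Let $\lambda=0$. If $s=0$, then $\lambda'=0$ and $t=0$. If $s>0$,
then $t+\phi(\lambda')\leq c_k-1$.}

If $s=0$, then $\lambda'=\kappa$ has nonpositive entries with sum zero, and
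$t$ is one of them. If $s>0$, then \eqref{star} forces $t\leq-1$, while
$\lambda'_1\leq1+c_k$.

\smallskip\noindent
(ii) \emph{Always $t\leq\phi(\lambda)$.}

Indeed, if $t>0$, then \eqref{star} gives $\lambda_1-1\geq t$.

\smallskip\noindent
(iii) \emph{If $k=3$, then $t+\phi(\lambda')\leq\phi(\lambda)+c_k$.}

For $t<0$ this follows from $\lambda'_1\leq\lambda_1+1+c_k$, and for $t=s=0$
from $\lambda'_1\leq\lambda_1$. In the remaining case $t\geq0$ and
$t+s\geq1$, so the indices in \eqref{star} have $\lambda_j>0$. But
$\lambda=(\lambda_1,-\lambda_1)$. Therefore $t+s=1$ and
$\kappa_1=\lambda_1-1\geq t$. It follows that
$\lambda'_1\leq\kappa_1+s=\lambda_1-t$, and hence that
$\phi(\lambda')\leq\lambda_1-t-1=\phi(\lambda)-t$.

\smallskip
Now let $k_0\geq2$ be the first index with $s_{k_0}>0$. By (i), we have
$t_k=0$ for $k<k_0$, and $t_{k_0}+\phi(\lambda^{k_0})\leq c_{k_0}-1$. If
$k_0=m$, this gives \eqref{goal}. Otherwise, add the inequality (ii) for
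$k=m$, and the inequality (iii) for any index strictly between $k_0$ and $m$.
Since $m\leq4$, such an index can only be $3$. The terms $\phi$ cancel, and
\eqref{goal} follows.
\end{proof}

To describe the product on $A$, let $U=\C^2$ and write
\[
A=\bigoplus_dA_d,\qquad
A_d=\mH^d\bigl(\wedge^d(\Omega\otimes U)\bigr)=\bigoplus_{a+r=d}A^{a,r}.
\]
The cup and exterior products make $A$ an algebra. It is commutative, because
the two signs cancel. The group $GL(U)$ acts by algebra automorphisms, and
$A^{a,r}$ is the space of weight $(a,r)$ for its diagonal torus. The
subalgebra $\bigoplus_aA^{a,0}$ is the algebra of Theorem~\ref{borel}.

\begin{corollary}\label{generation}
Let $m\leq4$. Then $\res\colon Z^{a,r}\to(A^{a,r})^*$ is injective for all
$a,r$, and the algebra $A$ is generated by $A_1=\mH^1(\Omega)\otimes U$.
\end{corollary}

\begin{proof}
The Koszul complexes of \eqref{nbh} are right resolutions of $\Omega^b$ and
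of $S^c\Omega$. Their terms in degrees $u$ and $v$ are
$\wedge^{b-u}\lb\otimes S^u\h$ and $S^{c-v}\lb\otimes\wedge^v\h$,
respectively. Tensor them together and with $\Omega^a$. The hypercohomology
spectral sequence shows that
$\mH^{a+b+2c}(\Omega^a\otimes\Omega^b\otimes S^c\Omega)$ is filtered by
subquotients of sums of the groups
\[
\mH^{a+b+2c-u-v}\bigl(\Omega^a\otimes\wedge^{b-u}\lb\otimes S^{c-v}\lb\bigr)
\otimes S^u\h\otimes\wedge^v\h,\qquad 0\leq u\leq b,\ 0\leq v\leq c.
\]
By Proposition~\ref{vanishing}, they vanish unless $(u,v)=(b,c)$. The
remaining group is
$\mH^{a+c}(\Omega^a)\otimes S^b\h\otimes\wedge^c\h$.

If $c\geq1$, this group vanishes too, by Theorem~\ref{borel}. Replacing
$(a,b)$ by $(a-c,r-c)$, we obtain \eqref{condition}, so $\res$ is injective.

If $c=0$, we find that the edge map $A^{a,0}\otimes S^b\h\to A^{a,b}$ is
surjective. The resolutions of the $\Omega^b$ together form a sheaf of
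differential graded algebras $\wedge^\bullet\lb\otimes S^\bullet\h$, in which
$S^\bullet\h$ is a subalgebra with zero differential. So the edge map is
multiplicative. Up to sign, it sends $\alpha\otimes h_1\cdots h_b$ to
$\alpha\,\delta(h_1)\cdots\delta(h_b)$, where $\delta\colon\h\to A^{0,1}$ is
the connecting map of \eqref{nbh}. Since $A^{a,0}$ is spanned by products of
elements of $A^{1,0}$, the algebra $A$ is generated by $A_1$.
\end{proof}

\section{The center of the principal block of quantum $\sll_3$ and $\sll_4$}
\label{sec4}

\subsection{The $GL_2$-action on $A$}

\begin{lemma}\label{gram}
Let $m\leq4$ and $a,r\geq1$. Then $\dim A^{a,r}=\dim A^{a+r-1,1}$.
\end{lemma}

\begin{proof}
The quadratic relation in Theorem~\ref{borel} is a nondegenerate form. So
$A^{1,0}=\mH^1(\Omega)$ has a basis $x_1,\dots,x_{m-1}$ with $\sum x_i^2=0$.
Let $y_1,\dots,y_{m-1}$ be the same classes in $A^{0,1}$. If $m=3$, put
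$x_3=y_3=0$. Write $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$. Applying $GL(U)$
to the relation $x\cdot x=0$, we get $(x+\zeta y)\cdot(x+\zeta y)=0$ for all
$\zeta\in\C$. Thus $x\cdot x=x\cdot y=y\cdot y=0$, and for $e,f\in\C^3$,
\[
\det(x,y,e)\det(x,y,f)=
\det\begin{pmatrix}0&0&x\cdot f\\0&0&y\cdot f\\
e\cdot x&e\cdot y&e\cdot f\end{pmatrix}=0 .
\]
So the ideal $J\subset A$ generated by the minors $x_iy_j-x_jy_i$ satisfies
$J^2=0$.

By Corollary~\ref{generation}, $A$ is spanned by monomials in the $x_i$ and
$y_i$. Modulo $J$, a monomial depends only on its bidegree and its multiset
of indices. It is therefore proportional, modulo $J$, to a coefficient of a
product $(x_{i_1}+\zeta y_{i_1})\cdots(x_{i_d}+\zeta y_{i_d})$. Hence the
$GL(U)$-module $A_d/J_d$ is generated by highest weight vectors of weight
$(d,0)$, and is a sum of copies of $S^dU$. Since $J^2=0$, the ideal $J$ is an
$A/J$-module. It is generated by the minors, on which $GL(U)$ acts by $\det$.
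So $J_d$ is a sum of copies of $\det\otimes S^{d-2}U$. In each of these two
irreducible modules, every weight $(a,r)$ with $a+r=d$ and $a,r\geq1$ has
multiplicity one. The lemma follows.
\end{proof}

\subsection{The center computation}
Put $h^{i,j}=\dim\mH^i(\Nt,\wedge^jT\Nt)^{-i-j}$.

\begin{theorem}[Lachowska--Qi \cite{LQ}]\label{main}
For $m=3$ and $m=4$, the group $G$ acts trivially on every space
$\mH^i(\Nt,\wedge^jT\Nt)^{-i-j}$. The nonzero numbers $h^{i,j}$ are the
following, with rows indexed by $i+j$ and columns by $j-i$.
\[
\begin{array}{c|cccc}
m=3&0&2&4&6\\\hline
0&1&&&\\
2&2&1&&\\
4&2&3&1&\\
6&1&2&2&1
\end{array}
\qquad\qquad
\begin{array}{c|ccccccc}
m=4&0&2&4&6&8&10&12\\\hline
0&1&&&&&&\\
2&3&1&&&&&\\
4&5&4&1&&&&\\
6&6&9&4&1&&&\\
8&5&11&9&4&1&&\\
10&3&8&11&9&4&1&\\
12&1&3&5&6&5&3&1
\end{array}
\]
In particular, $\zl_0$ has dimension $16$ for $\sll_3$ and dimension $125$
for $\sll_4$.
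\end{theorem}

\begin{proof}
By Corollary~\ref{generation}, $Z^{a,r}$ embeds in $(A^{a,r})^*$, and $A$ is
generated by the trivial $G$-module $A_1$. So $G$ acts trivially on every
$Z^{a,r}$.

Let $a,r\geq1$. Proposition~\ref{column}, Lemma~\ref{lefschetz},
Corollary~\ref{generation} and Lemma~\ref{gram}, in this order, give
\[
\dim A^{a+r-1,1}=\dim Z^{a+r-1,1}\leq\dim Z^{a,r}\leq\dim A^{a,r}
=\dim A^{a+r-1,1}.
\]
Hence equality holds throughout. Also
$Z^{0,a}\cong Z^{a,0}\cong(A^{a,0})^*$, by Lemmas~\ref{lefschetz}
and~\ref{restriction}.

By \eqref{defZ}, the space $Z^{a,r}$ lies in row $2(n-a)$ and column $2r$.
So the first column, read upwards, and the bottom row both list the
coefficients of $[m]!$. These are $1,2,2,1$ for $m=3$, and $1,3,5,6,5,3,1$
for $m=4$. By Proposition~\ref{column}, the second column, read upwards,
lists the coefficients of
\begin{align*}
(1+z)(2+z)&=2+3z+z^2&&(m=3),\\
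(1+2z+2z^2+z^3)(3+2z+z^2)&=3+8z+11z^2+9z^3+4z^4+z^5&&(m=4).
\end{align*}
Each remaining entry equals the entry of the second column on the same
diagonal. This gives the tables, and Theorem~\ref{BLthm} gives the last
assertion.
\end{proof}

\subsection{Diagonal coinvariants}
The proof also explains why these are the tables of
\[
\DC_m=\C[x_1,\dots,x_m,y_1,\dots,y_m]\big/
\bigl(\text{diagonal $S_m$-invariants without constant term}\bigr).
\]
For this last statement only, we use Haiman's formula
$\dim\DC_m=(m+1)^{m-1}$ \cite{Hai}.

\begin{corollary}
Let $m=3$ or $4$. Sending $x_k$ and $y_k$ to the copies of $c_1(L_k)$ in
$A^{1,0}$ and $A^{0,1}$ defines an isomorphism of bigraded algebras
$\DC_m\cong A$. The map $\res$ then identifies $Z^{a,r}$ with the dual of
$\DC_m^{a,r}$.
\end{corollary}

\begin{proof}
The power sums $\sum_kx_k^d$, $d\geq1$, map to zero by Theorem~\ref{borel}.
By $GL(U)$-equivariance, so do all the sums $\sum_kx_k^ay_k^r$ with
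$a+r\geq1$. These generate the algebra of diagonal invariants
\cite[Chapter II]{Weyl}. So the map $\DC_m\to A$ is well defined, and it is
onto by Corollary~\ref{generation}. Its dual, composed with $\res$, gives
injections $\zl_0\to A^*\to\DC_m^*$. The outer spaces have the same
dimension by Theorem~\ref{main}, so both maps are bijective.
\end{proof}

\end{document}
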